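# Many-body adiabatic passage: Quantum detours in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how slowly $N$ interacting bosons must be driven in stimulated Raman adiabatic passage in order to bypass the dynamical instability of the dark state. Dey, Cohen and Vardi (arXiv:1812.09870) found numerically that "quantum detours" restore the transfer at very low sweep rates. We prove that the transfer recovers for every $N$ and almost all parameters, and show that for weak interaction the cost depends on the sign of the detuning. For positive detuning, the crossings that open a detour ahead of the instability are exponentially narrow in $N$. For zero or small negative detuning the dark state is still unstable, but there is a detour through fragmented states with a polynomial gap. We prove, for the full nonintegrable dynamics, that it transfers all $N$ particles with fidelity close to one. The required time is of order $N\ln N$ off resonance and $N^3$ on resonance, in units of the inverse mean-field interaction energy.

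## I. Introduction

Stimulated Raman adiabatic passage (STIRAP) carries population between the outer states of a three-level chain by rotating a dark superposition of the two [1]. For one particle, a slower rotation is a better one. For interacting bosons in three modes this rule fails.

### A. Nonlinear STIRAP and quantum detours

Graefe, Korsch and Witthaut [2] traced the mean-field failure to a bifurcation of the dark state. Dey, Cohen and Vardi [3] identified a second cause: the followed stationary point (SP) becomes dynamically unstable and enters a chaotic strip. One can cross the unstable interval quickly [3], or avoid the failure by detuning the wells [2,4,5]. On resonance, Bradly et al. [4] reported that longer pulses, short of the strict adiabatic limit, do not restore the many-body transfer.

A quantum remedy was found in Ref. [6]. In simulations with $N=30$, one many-body avoided crossing becomes adiabatic at very low rates. The system leaves the SP through this crossing and returns through its mirror image. The threshold rate was read off from numerically computed gaps. Varma, Vardi and Cohen [7] later observed that, for weak interaction, a semiclassical cloud can follow a torus that detaches from the unstable SP, which improves the mean occupation of the target site.

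These results are numerical. We know of no bound on the many-body fidelity of a slow passage around an unstable SP, and no estimate of how the required time grows with $N$.

### B. Detours in polynomial time

We give such a bound, with polynomial dependence on $N$. The detour that achieves it needs no additional control, no selected sweep rate and no mirror-symmetric pair of crossings.

The mechanism is that averaging over the Rabi oscillation turns the trimer into a model of spin-1 bosons [8]. At one mixing angle this model has an SO(3) symmetry, which removes the barrier between the dark state and the detour. The resulting gap exponents are familiar from spinor condensates: $N^{-1/3}$ at a continuous transition [9], and $N^{-1}$ at the singlet, where a rotor description applies [10–12]. The instability itself is a Hamiltonian Hopf bifurcation of the type studied in Ref. [13]. Our contribution is to identify this structure in STIRAP, to bound the gap uniformly along the sweep, and to control the corrections to the averaged model.

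**Outline.—** Section II introduces the model and its resonant sector. Section III states the results, and Section IV concludes. The main theorem is proved in Appendices A–D, and positive detuning is treated in Appendix E.

## II. The many-body model

### A. The Bose-Hubbard trimer

We use the Hamiltonian of Ref. [6],

$$
\mathcal H=\mathcal E n_2+\frac U2\sum_{j=1}^3n_j^2-\frac12\left(\Omega_pa_2^\dagger a_1+\Omega_sa_3^\dagger a_2+\text{h.c.}\right),\tag{1}
$$

with the pulses of Ref. [7]: $\Omega_p=K\sin\theta$ and $\Omega_s=K\cos\theta$, where $\theta=vt$ runs from $0$ to $\pi/2$. The dimensionless parameters are $u=UN/K$ and $\varepsilon=\mathcal E/K$.

The initial state is $|N,0,0\rangle$. It is an eigenstate whenever the pump is off, so the Stokes coupling can be switched on beforehand in any manner. We measure the transfer by

$$F=|\langle0,0,N|\Psi_{\rm final}\rangle|^2,$$

which is a lower bound on the efficiency $P_3=\langle n_3\rangle/N$. Complex conjugation combined with $a_2\to-a_2$ shows that $F$ is invariant under $(u,\varepsilon)\to(-u,-\varepsilon)$. We therefore take $u>0$.

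### B. The resonant sector

Define the modes

$$d=\cos\theta\,a_1-\sin\theta\,a_3,\qquad B=\sin\theta\,a_1+\cos\theta\,a_3,\qquad b_\pm=(B\mp a_2)/\sqrt2 .$$

Then $\mathcal H=KM/2+V$, where $M=n_+-n_-$ and $V$ contains the detuning and the interaction. The sector $M=0$ is spanned by

$$|k\rangle=|n_d=N-2k,\ n_+=n_-=k\rangle,\qquad 0\le k\le n\equiv\lfloor N/2\rfloor .$$

The initial state is $|0\rangle$ at $\theta=0$, and the target is $|0\rangle$ at $\theta=\pi/2$.

Let $\bar V$ be the part of $V$ that commutes with $M$, and put $\lambda=\frac12\sin^22\theta$. Substitution gives, up to a constant,

$$
\begin{aligned}
\bar V_{kk}&=\mathcal Ek+\frac U2\Big[(1-\lambda)(N-2k)(N-2k-1)+\tfrac{2-\lambda}2(3k^2-k)+4\lambda k(N-2k)\Big],\\
\bar V_{k+1,k}&=\frac{U\lambda}4t_k,\qquad t_k=2(k+1)\sqrt{(N-2k)(N-2k-1)} .
\end{aligned}
$$

Regard $b_+,d,-b_-$ as the Zeeman modes of spin-1 bosons. Their total spin is

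$$S^2=N(N+1)-(d^2+2b_+b_-)^\dagger(d^2+2b_+b_-).$$

It has diagonal elements $2N+(4N-2)k-8k^2$ and off-diagonal elements $-t_k$. Comparing the two matrices, $\bar V=\text{const}-\frac U4G_1$, with

$$
G_1=\lambda S^2+(2-5\lambda)\,k(4N-1-7k)-4\frac\varepsilon uNk.\tag{2}
$$

### C. Classical stability

For $k\ll N$ we have $S^2\simeq2N(2k+1-b_+b_--b_+^\dagger b_-^\dagger)$, and Eq. (2) is a quadratic form. To first order in $u$, its Bogoliubov frequency is

$$\tfrac12Ku\sqrt{(2-5\lambda-\varepsilon/u)(2-3\lambda-\varepsilon/u)} .$$

The SP is thus unstable when

$$
2-5\lambda<\varepsilon/u<2-3\lambda.\tag{3}
$$

The sweep meets this interval if $-u/2<\varepsilon<2u$. The upper edge reproduces the threshold $u>\varepsilon/2$ of Refs. [3,6]. The lower edge corresponds to $u<-2\varepsilon$ for attractive interaction, close to the value $-2.2\varepsilon$ found in Ref. [6].

## III. Quantum dynamics

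### A. Recovery in the slow limit

**Proposition 1.** *For every $N$, and all $(u,\varepsilon)$ outside the zero set of a nonzero polynomial, $F\to1$ as $v\to0$.*

*Proof.* At $u=0$ the levels are $j_+e_++j_-e_-$, with integers $j_\pm\ge0$ and $e_\pm=(\mathcal E\pm\sqrt{\mathcal E^2+K^2})/2$. They are distinct if $e_+/e_-$ is irrational. The discriminants of $\mathcal H(0)$ and $\mathcal H(\pi/4)$ are therefore nonzero polynomials in $(u,\varepsilon)$. Suppose that neither vanishes.

The projector onto $|N,0,0\rangle$ continues to an analytic eigenprojector $\Pi(\theta)$, whose level meets others at finitely many points. Exchanging sites 1 and 3 in $\Pi(\pi/2-\theta)$ gives a second analytic eigenprojector. The two agree near $\pi/4$, where the spectrum is simple, and hence everywhere. Thus $\Pi(\pi/2)$ projects onto $|0,0,N\rangle$. Kato's adiabatic theorem, which allows finitely many crossings if the projector is smooth [14], gives the claim. ∎

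This holds at any interaction strength, but it provides no rate.

### B. Polynomial sweep rates

Consider $\varepsilon=-ru$ with $0\le r\le1/4$. By Eq. (3), the SP is unstable for all $\lambda>(2+r)/5$, so a slow passage requires a detour. Define

$$
q=r+N^{-2},\qquad v_*=\frac{Uq}{\ln(2+rN^2)}.\tag{4}
$$

**Theorem.** *For every integer $m\ge3$ there are positive constants $c,C,N_0$, depending only on $m$, with the following property. If $N\ge N_0$, $0\le r\le1/4$ and $u^2\le cq$, then the exact evolution under Eq. (1) satisfies, for every $v>0$,*

$$
\sqrt{1-F}\ \le\ C\left(\frac v{v_*}+\frac{NKu^m}{v}\right).\tag{5}
$$

*If also $uN\le c$, the second term can be omitted.*

There are two main cases.

- **Off resonance**, with $r>0$ fixed, $v_*$ is of order $Ku/(N\ln N)$. For example, take $u=N^{-a}$ with any $a>0$, take $v=Ku/(N\ln^2N)$, and choose $m>1+2/a$. Then $1-F=O(1/\ln^2N)$. This includes $uN\gg1$, where the sectors of different $M$ overlap in energy.
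- **On resonance**, with $uN\le c$, we obtain $1-F\le C'(vN^3/Ku)^2$ at every sweep rate. Longer pulses do restore the resonant transfer, after a time of order $N^3/(Ku)$.

The proof of Eq. (5) does not use mirror symmetry. It applies to any smooth pulse pair for which $\Omega_p^2+\Omega_s^2$ is bounded away from zero and the mixing angle rises from $0$ to $\pi/2$ with nonzero slope in between. The constants then depend on the pulse shapes.

### C. The detour state

The proof shows that the system follows a weakly dressed version of the lowest state of $G_1$. Within its sector, this level is separated from the next by at least a constant times $U(N^2q)^{1/3}$. Beyond the instability threshold it is centered at

$$k_*\simeq\frac{2N}7\left(1-\frac r{5\lambda-2}\right).$$

At $\theta=\pi/4$, the one-particle density matrix has eigenvalues $1-y,\ y/2,\ y/2$ with $y=\frac47(1-2r)$, up to corrections that vanish with $u$ and $1/N$. Its purity lies between $17/49$ and $27/49$, so the state is far from every coherent state. Off resonance, $k_*$ grows continuously from zero, and the detour can be viewed as a quantized form of the torus following of Ref. [7].

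On resonance, $k_*$ jumps to $2N/7$ at $\lambda=2/5$. Such a jump would normally require tunneling. At that point, however, $G_1=\frac25S^2$ and there is no barrier. For even $N$ the detour passes through the spin singlet, where the gap of $\bar V$ is exactly $3U/5$. For odd $N$ the gap is $U$.

### D. Positive detuning

The detours of Ref. [6] were found at $\varepsilon=u$. In this range the averaged model behaves differently.

**Proposition 2.** *Fix $0<\varepsilon/u<2$, and fix $\lambda_0$ below, and sufficiently close to, the instability threshold $(2-\varepsilon/u)/5$. There is $c>0$ such that the following holds for large $N$. On $0\le\lambda\le\lambda_0$, the state $|0\rangle$ continues to a state localized near $k=0$ that is an eigenvector of $G_1$ up to a residual of norm $e^{-cN}$. Along the way, at least $cN$ pairs of adjacent levels come within $e^{-cN}$ of its energy.*

The dark state therefore meets a ladder of exponentially narrow crossings. In the Landau-Zener criterion of Ref. [6], a detour through any of them needs an exponentially small rate. Proposition 2 does not cover crossings asymptotically close to the threshold.

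## IV. Conclusions

Quantum detours exist for all particle numbers, and they need not be exponentially slow. Setting the detuning to zero, or giving it the sign opposite to the interaction, replaces the ladder of narrow crossings by a single gapped path. This path avoids the unstable SP and delivers all $N$ particles in polynomial time.

The theorem concerns weak interaction. Off resonance, $u$ may decrease as an arbitrarily small power of $N$, but the limit $N\to\infty$ at fixed $u$ remains open. We have not evaluated the constants, treated the tails of Gaussian pulses, or proved that $v_*$ is optimal. A fast passage through the instability [3] still takes less time. What the theorem improves is the slow branch of the transfer.

## Appendix A: Averaging

The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $m$, and operator inequalities are meant as quadratic forms. We assume $u^2\le\sigma q$ and $v\le\sigma Uq$, with a small constant $\sigma$ that is fixed last. For larger $v$, Eq. (5) is trivial. The procedure below is standard high-frequency averaging; compare Ref. [15].

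Let $c_i\in\{d,b_+,b_-\}$. Let $\mathcal P$ denote polynomials in $c_i^\dagger c_j/N$ of bounded degree, whose coefficients are smooth in $\theta$ with bounded derivatives. Elements of $\mathcal P$ have bounded norm, and $N[P,Q]\in\mathcal P$ for $P,Q\in\mathcal P$.

In the moving basis, the generator of the evolution is $KM/2+V+vX$, where $X$ is a one-body operator. With $\nu=v/(Ku)\le1$, we have $V+vX\in KNu\,\mathcal P$.

Suppose that the generator commutes with $M$ below order $u^j$. Write its term of order $u^j$ as $KNu^j\sum_lY_l$, with $Y_l\in\mathcal P$ and $[M,Y_l]=lY_l$. Transform the state by $e^\Xi$, where

$$\Xi=2Nu^j\sum_{l\ne0}Y_l/l$$

is anti-Hermitian. The commutator $[\Xi,KM/2]$ cancels the terms with $l\neq0$. Every other new term is of higher order, because commutation with $\Xi$ maps $\mathcal P$ into $u^j\mathcal P$, and $v\,\partial_\theta\Xi\in KNu^{j+1}\mathcal P$. Truncate the Taylor series at order $u^m$. The remainders are averages of unitary conjugates of elements of $KNu^m\mathcal P$.

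After $m-1$ steps we have $\Psi=R(\theta)\Phi$ with $R$ unitary, and

$$
iv\,\partial_\theta\Phi=(KM/2+Z+\Delta)\Phi,\qquad[Z,M]=0,\qquad\|\Delta\|\lesssim NKu^m.\tag{A1}
$$

The coefficients of $Z$ and of each $\Xi$ are polynomials in $\nu$, and they are real at $\nu=0$. The $\nu$-dependent part of $Z$ lies in $vN\mathcal P$.

At $\nu=0$, the second-order part of $Z$ is $\sum_{l\ne0}[V_l,V_{-l}]/(Kl)$. The exchange $b_+\leftrightarrow b_-$ maps $V_l$ to $V_{-l}$, and so reverses the sign of this sum. It also acts as the identity on $M=0$. The sum therefore vanishes in that sector, where

$$
Z=\text{const}-\frac U4G,\qquad G=G_1+u^2N^2P+\frac{v}{UN}N^2Q.\tag{A2}
$$

Here $P,Q\in\mathcal P$ are Hermitian and commute with $M$, and $P$ is real.

At $\theta=0$ and $\pi/2$, $V$ commutes with $n_d$. Hence so do $R$ and $Z$ at $\nu=0$, and $|0\rangle$ is then an eigenvector of both. Restoring $\nu$ changes $R$ by $O(vN/K)=O(v/U)$ in norm.

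## Appendix B: The sector Hamiltonian

**Kinetic term.** Write $N=2n+p$ with $p\in\{0,1\}$, and set

$$\alpha_k^+=4(k+1)(n-k),\qquad\alpha_k^-=4k(n-k+p+\tfrac12).$$

Then $t_k^2=\alpha_k^+\alpha_{k+1}^-$, and the diagonal of $S^2$ is $\alpha_k^++\alpha_k^-+2p$. The probability weights $\mu_k\propto\Gamma(n-k+p+\frac12)/\Gamma(n-k+1)$ satisfy $\mu_k\alpha_k^+=\mu_{k+1}\alpha_{k+1}^-$. For amplitudes $\psi_k=\sqrt{\mu_k}f_k$, the operator $D=S^2-2p$ thus has the form

$$
\langle D\rangle=\sum_k\mu_k\alpha_k^+|f_{k+1}-f_k|^2.\tag{B1}
$$

For $k\le0.4N$ we have $\mu_k\asymp1/N$ and $\alpha_k^+\asymp N(k+1)$.

**Corrections.** Let $Y\in N^2\mathcal P$ be Hermitian and commute with $M$. In the sector $M=0$, it is a sum of terms $N^2T^sg_s(k/N)$ and their adjoints, where $T=d^2b_+^\dagger b_-^\dagger/N^2$ and the $g_s$ are polynomials with bounded coefficients. In $\langle Y\rangle$, the coefficient of $\bar f_{k+s}f_k$ is

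$$c_{k,s}=N^2g_s(k/N)\,\mu_k\prod_{i=0}^{s-1}\frac{\alpha_{k+i}^+}{2N^2}.$$

By the relation between successive $\mu_k$, we have $|c_{k,s}|\lesssim\mu_{k+i}\alpha_{k+i}^+$ for each $0\le i<s$. Moreover, $c_{k,s}/\mu_k$ and $c_{k-s,s}/\mu_k$ are $N^2$ times polynomials in $k/N$, which vanish when the hop leaves the chain.

For real $Y$, the identity $2\,\mathrm{Re}\,\bar f_{k+s}f_k=|f_k|^2+|f_{k+s}|^2-|f_{k+s}-f_k|^2$ gives

$$
Y=N^2g(k/N)+Y_D,\qquad\pm Y_D\lesssim D,\tag{B2}
$$

where $g$ is a polynomial with bounded coefficients. For imaginary $Y$, use $|\mathrm{Im}\,\bar f_{k+s}f_k|\le|f_k||f_{k+s}-f_k|$ and the Cauchy-Schwarz inequality. This gives $|\langle Y\rangle|\lesssim N\langle D\rangle^{1/2}$ in a normalized state.

Put $\delta=2-5\lambda$. Applying these facts to Eq. (A2), up to a scalar,

$$
\begin{aligned}
G&=\lambda D+W(k)+G_{\rm err},\qquad\pm G_{\rm err}\lesssim\sigma(D+1),\\
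W(k)&=\delta\,k(4N-1-7k)+4rNk+\sigma rN^2g(k/N),
\end{aligned}\tag{B3}
$$

with $g(0)=0$. If $r\le N^{-2}$, the diagonal correction has norm $O(\sigma)$, and we have included it in $G_{\rm err}$. Otherwise $q\le2r$, which gives the stated prefactor.

**Shape of the potential.** Treat $k\in[0,N/2]$ as real. Let $w=\partial_kW(0)$ and $w_\pm=\max(\pm w,0)$, and let $k_*$ minimize $W$.

- If $\delta\ge-r/2$, then $W(k)/k\asymp w\asymp N(|\delta|+r)$ and $k_*=0$.
- If $\delta<-r/2$, then $\partial_k^2W\asymp|\delta|+r$ and $\partial_kW(0.3N)>0$. Thus $k_*\asymp w_-/(|\delta|+r)$ and $k_*\le0.3N$.

In both cases, $\tilde W=W-W(k_*)$ satisfies

$$
1+\tilde W\asymp1+w_+k+\kappa(k-k_*)^2,\qquad\kappa=|\delta|+q.\tag{B4}
$$

The associated energy scale is

$$\Lambda=(N^2\kappa)^{1/3}+\sqrt{N|w|}.$$

Since $|w|\lesssim N\kappa$, we have $1\le\Lambda\lesssim N\sqrt\kappa\lesssim N$.

## Appendix C: The gap

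**Lemma.** *The two lowest eigenvalues of $h=\lambda D+\tilde W$ satisfy $E_0\lesssim\Lambda$ and $E_1-E_0\gtrsim\Lambda$. Also, $D\lesssim h+\Lambda$.*

*Proof.* First let $\lambda\le\lambda_1$, with $\lambda_1$ a small constant. Then $\Lambda\asymp N$ and $\tilde W\gtrsim Nk$. The trial state $|0\rangle$ gives $E_0\le2\lambda N$, and the restriction $f_0=0$ gives $E_1\gtrsim N$. Also $D\lesssim N(k+1)\lesssim h+\Lambda$.

For $\lambda\ge\lambda_1$ the bound on $D$ is immediate. We distinguish three cases, using large constants $C_1,C_2,C_3$ chosen in this order.

*(i) A minimum away from the origin: $\kappa k_*^3\ge C_1N$.* Put $J=\lambda\alpha_{k_*}^+$ and $W_2=\partial_k^2W(k_*)$. Then

$$\omega\equiv\sqrt{JW_2/2}\asymp\sqrt{N\kappa k_*}\asymp\Lambda .$$

The length $\ell_0=(\pi^2J/2W_2)^{1/4}$ satisfies $N^{1/4}\lesssim\ell_0\lesssim C_1^{-1/4}k_*$. Within any fixed multiple of $\ell_0$ from $k_*$, the quantities $\mu_k$, $\alpha_k^+$ and $\partial_k^2W$ are therefore constant up to relative errors that vanish as $C_1,N\to\infty$. A truncated Gaussian trial state gives $E_0\le1.1\,\omega$.

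Now delete from Eq. (B1) the two bonds at distance $\ell_0$ from $k_*$. This lowers $h$. Up to the same errors, the second eigenvalue of the inner chain is at least $J\pi^2/(4\ell_0^2)=\pi\omega/2$. On the outer chains, $\tilde W\ge W_2\ell_0^2/2=\pi\omega/2$. Hence $E_1\ge1.5\,\omega$.

*(ii) A minimum near the origin: $\kappa k_*^3<C_1N$ and $\Lambda\ge C_3$.* Put $\ell=\lceil N/\Lambda\rceil$. If $w<0$, the hypothesis gives $\Lambda\asymp(N^2\kappa)^{1/3}$. For either sign of $w$, it follows that $k_*\lesssim\ell$ and $w_+\ell+\kappa\ell^2\asymp\Lambda$. The trial function $\max(1-k/\ell,0)$ gives $E_0\lesssim\Lambda$.

We may assume $E_1\le E_0+\Lambda$. By Eq. (B4), we can choose $C_2$ so that $\tilde W\ge10E_1$ outside $I=[0,C_2\ell]$. Both eigenvectors then have at least $9/10$ of their weight in $I$. Choose $C_3$ so that $I\subset[0,0.4N]$. On $I$ we have $\tilde W\lesssim\Lambda$.

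Summing the eigenvalue equation gives

$$\lambda\mu_k\alpha_k^+(f_{k+1}-f_k)=\sum_{j\le k}\mu_j(\tilde W_j-E)f_j .$$

Normalize both eigenfunctions by $f_0=1$. On $I$, the recursion implies $|f_{k+1}-f_k|\lesssim\ell^{-1}\max_{j\le k}|f_j|$. By the discrete Gronwall inequality, both functions are bounded on $I$, and they exceed $1/2$ on an initial segment containing a fixed fraction of its sites.

Subtracting the two recursions and applying Gronwall's inequality again gives

$$\max_I|f^{(1)}-f^{(0)}|\lesssim(E_1-E_0)/\Lambda .$$

If this ratio were small, the restrictions to $I$ would be nearly parallel. The normalized eigenvectors would then have overlap at least about $9/10-1/10$, contradicting orthogonality.

*(iii) A bounded potential: $\Lambda<C_3$.* Now $\tilde W$ is a polynomial in $y=k/n$ with bounded coefficients, so $E_0\lesssim1$. Suppose that the gap tends to zero along a sequence with $N\to\infty$. Pass to a subsequence on which $p$ is fixed, and $\lambda$ and these coefficients converge.

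The operator $D$ preserves polynomials of degree at most $j$, and multiplies the leading coefficient by $2j(2j+2p+1)$. It is therefore diagonal in the orthonormal polynomials of $\mu$, with eigenvalues that do not depend on $N$. The moments of $y$ converge to those of the density proportional to $(1-y)^{p-1/2}$. Thus each matrix element of $\tilde W$ in this basis converges.

Since $\tilde W$ is uniformly bounded and the eigenvalues of $D$ diverge with $j$, the two lowest eigenvalues of $h$ converge to those of

$$-4\lambda(1-y)^{1/2-p}\,\partial_y\,y(1-y)^{p+1/2}\,\partial_y+\tilde W(y).$$

The lowest eigenvalue of this Sturm-Liouville operator is simple, a contradiction. ∎

Put $A=h+\Lambda$. The lemma and Eq. (B3) give $\pm G_{\rm err}\lesssim\sigma A$. For small $\sigma$, the min-max principle shows that the lowest eigenvalue $G_0$ of $G$ is separated by a gap $\gtrsim\Lambda$, and that $G-G_0+\Lambda\asymp A$.

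Let $\chi$ be its eigenvector and $\rho=(G-G_0)^{-1}(1-|\chi\rangle\langle\chi|)$ the reduced resolvent. Then

$$
A\ge\Lambda,\qquad\|A^{1/2}\chi\|^2\lesssim\Lambda,\qquad\|A^{1/2}\rho A^{1/2}\|\lesssim1.\tag{C1}
$$

## Appendix D: Proof of the theorem

**Derivatives.** Primes denote $\partial_\theta$. The estimates of Appendix B also apply to $G'$ and $G''$. After subtracting scalars, both are bounded as forms by a constant times $D+1+N|k-k_*|$. Equation (B4) gives $N|k-k_*|\lesssim\beta(\tilde W+\Lambda)$, with

$$\beta=\frac{N^2}{\Lambda^2}\quad(w\ge0),\qquad\beta=\frac N{\sqrt{\kappa\Lambda}}\quad(w<0).$$

Since $\beta\gtrsim1$, it follows that

$$
\pm(G'-\langle G'\rangle_\chi)\lesssim\beta A,\qquad\pm(G''-\langle G''\rangle_\chi)\lesssim\beta A.\tag{D1}
$$

**Adiabatic error.** We use the usual integration-by-parts argument [14,16], with form bounds in place of operator norms. First omit $\Delta$ from Eq. (A1). The sector $M=0$ is then invariant, and up to a phase

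$$i\eta\,\Phi'=-(G-G_0)\Phi,\qquad\eta=4v/U .$$

Choose $\langle\chi|\chi'\rangle=0$ and put $\phi=\rho\chi'$. The vector $\chi-i\eta\phi$ solves this equation with residual $\eta^2\phi'$. A solution starting at $\chi(0)$ therefore obeys

$$
\|\Phi-\chi\|\le\eta\Big(2\max\|\phi\|+\int_0^{\pi/2}\|\phi'\|\,d\theta\Big).\tag{D2}
$$

With $\hat G=G'-\langle G'\rangle_\chi$ and $\Pi=|\chi\rangle\langle\chi|$, we have

$$\chi'=-\rho\hat G\chi,\qquad\phi=-\rho^2\hat G\chi,\qquad\rho'=-\rho\hat G\rho+\rho^2\hat G\Pi+\Pi\hat G\rho^2 .$$

Apart from $-\rho^2G''\chi$, every term of $\phi'$ contains three factors $\rho$ and two factors $\hat G$. Inserting $A^{\pm1/2}$ between the factors and using Eqs. (C1) and (D1) gives

$$\|\phi\|\lesssim\beta/\Lambda,\qquad\|\phi'\|\lesssim\beta^2/\Lambda .$$

Because $\Lambda^3\ge N^2\kappa$, the first bound is $O(1/q)$.

For the integral, put $\xi=w/N=(4-1/N)(2-5\lambda)+4r+O(\sigma r)$. Outside $0.3\le\lambda\le0.48$ we have $|\xi|\asymp\kappa\asymp1$, so $\beta^2/\Lambda\lesssim1$. Inside this range $|\xi'|\asymp1$, and we change variables to $\xi$ on each half of the sweep.

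Let $\Lambda_c=(N^2q)^{1/3}$. Then $\Lambda\ge\Lambda_c+N\sqrt{|\xi|}$ and $\kappa\gtrsim q+|\xi|$. The regions $w\ge0$ and $w<0$ contribute, respectively, at most constants times

$$
\int_0^\infty\frac{N^4\,d\xi}{(\Lambda_c+N\sqrt\xi)^5}=\frac1{6q},\qquad
\int_0^\infty\frac{d\xi}{(q+\xi)(\Lambda_c^2/N^2+\xi)}\lesssim\frac{\ln(2+rN^2)}q .
$$

Thus Eq. (D2) is $O(v/v_*)$.

**End points and remainder.** At both ends of the sweep, $\lambda=0$ and the gap of $G$ is of order $N$. At $\nu=0$, the eigenvector $|0\rangle$ of Appendix A has energy $O(\sigma N)$ in Eq. (B3), so it is the lowest one. The last term of Eq. (A2) has norm $O(vN/U)$. Hence $R\chi$ equals $|0\rangle$ at both ends, up to a phase and an error $O(v/U)$.

By Duhamel's formula, restoring $\Delta$ changes the state by at most $\pi\max\|\Delta\|/(2v)\lesssim NKu^m/v$. This proves Eq. (5).

**The case $uN\le c$.** Take $m=4$. The sectors with $M\ne0$ are now separated from the followed level by an energy of order $K|M|$. On these sectors define $A=K|M|/U$. Since $\|Z'\|+\|Z''\|\lesssim KuN$, Eqs. (C1) and (D1) hold on the whole Hilbert space for the operator $-\frac4U(KM/2+Z)$.

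The generators $\Xi$ and their derivatives now have norm $O(uN)$. Consequently $\Delta/U$, its first two $\theta$-derivatives and its $\nu$-derivative all have norm $O(N^2u^3)\ll1\le\Lambda$. A Neumann series for the resolvent, on a circle of radius $\asymp\Lambda$ around $G_0$, shows that Eqs. (C1) and (D1) survive the addition of $\Delta$.

We can therefore apply Eq. (D2) to the exact generator. The end-point estimate is unchanged, because at $\nu=0$ the exact generator also commutes with $n_d$ there. No Duhamel term is needed. ∎

## Appendix E: Proof of Proposition 2

Up to a scalar, $G_1=\lambda D+W$ with $W_k=(2-5\lambda)k(4N-1-7k)-4(\varepsilon/u)Nk$. For $\lambda\le\lambda_0$ there are constants $c_0>0$ and $0<c_1\le0.4$ such that $W_k\ge c_0Nk$ for $k\le c_1N$.

Truncate the matrix to this range. Let $f\ge0$ be its ground state, extended by zero. Its energy $E_{\rm in}\in[0,2N]$ is continuous in $\lambda$, and

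$$\lambda\alpha_k^-(f_{k-1}-f_k)=(W_k-E_{\rm in})f_k+\lambda\alpha_k^+(f_k-f_{k+1}).$$

For $k\ge4/c_0$ we have $W_k-E_{\rm in}\gtrsim\alpha_k^-$. Backward induction from the cutoff gives $f_{k-1}\ge(1+c_2)f_k$ with $c_2>0$. The residual of this state in the untruncated problem comes only from the cutoff bond, and is at most $e^{-cN}$. In particular, some eigenvalue of $G_1$ always lies within $e^{-cN}$ of $E_{\rm in}$.

If the entries of a Jacobi matrix converge uniformly to continuous functions of $y=k/n$, its eigenvalue distribution converges to that of its symbol [17]. For $G_1/N^2$ the symbol is

$$y\left[2\lambda(1-y)(1-\cos\varphi)+(2-5\lambda)\left(2-\tfrac74y\right)-2\varepsilon/u\right].$$

Since $E_{\rm in}=o(N^2)$, the fraction of levels below it tends to the fraction of the $(y,\varphi)$ area on which the bracket is negative.

The $\lambda$-derivative of the bracket is at most $-6+19y/4<0$. At $\lambda=\lambda_0$ and $\varphi=0$, the bracket is positive at $y=0$. It is negative at $y=1$ provided $2-5\lambda_0<8\varepsilon/u$, which holds near the threshold. The negative region is therefore strictly larger at $\lambda_0$ than at $0$, and the index of the level nearest to $E_{\rm in}$ increases by at least $cN$.

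For each intermediate index $j$, consider the set of $\lambda$ at which a level of index at most $j$ lies within $e^{-cN}$ of $E_{\rm in}$, and the corresponding set for indices above $j$. Both sets are closed and nonempty, and together they cover $[0,\lambda_0]$. They must intersect. At a common point, levels $j$ and $j+1$ both lie within $e^{-cN}$ of $E_{\rm in}$. ∎
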